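\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\title[An Elementary Proof of Reflecting Perfection]{An Elementary Proof of Reflecting Perfection for Finite Dimensional DGAs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\perf}{perf}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\begin{document}

\begin{abstract}
Goodbody showed that a module over a finite dimensional differential graded algebra is perfect if its derived reduction modulo the radical has finite dimensional cohomology. We give a short proof, valid over any field, by constructing a homotopy from the identity of a semi-free resolution to a map of finite rank. It needs only the basic properties of semi-free modules and of semisimple rings. The derived Nakayama Lemma and a dual version are proved along the way.
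\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If $A$ is a finite dimensional algebra with radical $J$, then the size of the minimal projective resolution of a module $M$ can be read off from $M \otimes_A^{\mathbb{L}} A/J$. In particular this complex tells us whether $M$ is perfect. Similar tests are known for differential graded algebras (DGAs) under restrictions on the grading; see Theorem 4.8 in \cite{ABIM} and Proposition 6.9 in \cite{KS22}. For an arbitrary finite dimensional DGA (fd DGA) there are two obstacles. Resolutions cannot be built one degree at a time, and the radical $J$ of the underlying algebra need not be stable under the differential.

\medskip

Orlov dealt with the second obstacle in \cite{Orl20} by placing $J$ between two quasi-isomorphic DG ideals $J_- \subseteq J \subseteq J_+$. Goodbody then proved the following as Theorem 1.2 in \cite{Goo23}, assuming that $A/J$ is separable over the base field.

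\begin{theorem} \label{main}
Let $A$ be a fd DGA over a field and let $M \in \mathcal{D}(A)$. Then $M$ is perfect if and only if the total cohomology of $M \otimes_A^{\mathbb{L}} A/J_-$ is finite dimensional.
\end{theorem}

We give a direct proof, in which separability plays no part. Let $P$ be a semi-free resolution of $M$. The hypothesis will allow us to deform the identity of $P$ to a chain map $u$ with
\[
u(P) \subseteq F + PJ
\]
for a finite dimensional graded submodule $F$. Since $J$ is nilpotent, some power of $u$ has finite rank. This power is still homotopic to the identity, and so $P$ is a homotopy retract of a finitely generated semi-free module. The whole argument consists of Lemma \ref{plusminus}, Proposition \ref{homotopy}, Lemma \ref{split} and the paragraph in Section \ref{secperf} which combines them. It also gives the derived Nakayama Lemma (Theorem \ref{nakayama}) and the contravariant test for perfection (Theorem \ref{contra}), which are Theorems 1.1 and 6.1 in \cite{Goo23}.

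\medskip

The proof in \cite{Goo23} passes to Orlov's Auslander algebra of $A$. It uses that this algebra is smooth and that $\mathcal{D}(A)$ embeds in its derived category, together with a radical filtration by bimodules and a separability lemma for graded tensor products. It also rests on two general theorems. One is Orlov's description of $\mathcal{D}(A/J_+)$ by division algebras (Proposition 2.16 in \cite{Orl20}), and the other is that compact objects are perfect (Theorem 5.3 in \cite{Kel94}). One could instead test compactness along the radical filtration of an arbitrary module, as is done for nilpotent ideals of commutative rings in Tag 07LU of \cite{Sta}; the resulting generation statement for $\mathcal{D}(A)$ is noted in Section 5 of \cite{Goo26a}. That route avoids the Auslander algebra but still uses both general theorems. The proof below uses none of these results.

\medskip

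Several of the ideas are older. Lemma \ref{plusminus} is Orlov's observation about ideals, applied to submodules. Lemma \ref{split} replaces his structure theorem by a weaker statement, and its proof imitates the familiar way of splitting a contractible summand off a complex. Recognising finiteness from a homotopy that factors the identity through a finite complex is the idea of finite domination, as in \cite{Ran85}. Numbered references to \cite{Goo23}, and our account of its proof, are to the preprint of October 2023; we have not compared the text of the journal version or of the thesis \cite{Goo25}. The journal version of the Nakayama Lemma is applied without separability in \cite{Goo26b}, and we claim no priority for dropping that hypothesis. Our contribution is the argument.

\section{Preliminaries on DG Modules}

Throughout, $A$ is a DGA of finite total dimension over a field $k$, and modules are right modules. A \emph{graded submodule} of a DG module is a submodule of the underlying graded module. It is not required to be stable under $d$. The perfect modules form the smallest thick subcategory $\mathcal{D}^{\perf}(A)$ of the derived category $\mathcal{D}(A)$ which contains $A$.

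Let $J$ be the Jacobson radical of the underlying algebra of $A$ and fix $n \geq 1$ with $J^n = 0$. The ideal $J$ is graded. Indeed, the top degree components of its elements span a nilpotent graded ideal of the same dimension as $J$, which must be $J$. Since $A/J$ is semisimple, every graded submodule of a graded $A/J$-module has a graded complement: take the degree zero component of an ungraded projection. Consequently every graded $A/J$-module is a direct sum of simple graded modules. These are cyclic and so finite dimensional.

A DG module $P$ is \emph{semi-free} if its underlying graded module has a homogeneous basis $B_0 \sqcup B_1 \sqcup \cdots$ such that $d(B_i)$ lies in the $A$-span of $B_0 \sqcup \dots \sqcup B_{i-1}$. We use two standard facts, for which see Section 6 of \cite{FHT01}. Every DG module $M$ admits a quasi-isomorphism $P \to M$ with $P$ semi-free. For such a $P$, the functors $\Hom_A(P,-)$ and $P \otimes_A -$ preserve quasi-isomorphisms, and they compute $\RHom_A(M,-)$ and $M \otimes_A^{\mathbb{L}} -$.

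\begin{remark} \label{finite}
Any finite subset of a semi-free module $P$ lies in a finitely generated semi-free DG submodule $P'$. To find one, take the basis elements needed to express the subset, add those needed to express their differentials, and repeat. The process stops because the largest index $i$ among the new elements drops at each step. The module $P'$ is a finite iterated extension of shifts of $A$, so it is perfect.
\end{remark}

The next construction is taken from Section 2.1 of \cite{Orl20}, where it is made for ideals.

\begin{defn}
For a graded submodule $U$ of a DG module, put
\[
U_- := \{ x \in U \mid dx \in U \} \quad \text{ and } \quad U_+ := U + dU.
\]
\end{defn}

\begin{lemma} \label{plusminus}
Both $U_-$ and $U_+$ are DG submodules, and $U_+/U_-$ is acyclic.
\end{lemma}

\begin{proof}
For homogeneous $x \in U$ and $a \in A$ we have $d(xa) - (dx)a = \pm x\,da \in U$. It follows that $U_-$ and $U_+$ are submodules, and they are stable under $d$ because $d^2 = 0$. Suppose $x + dy$, with $x,y \in U$, is a cycle modulo $U_-$. Then $dx \in U$, so $x \in U_-$ and $x + dy$ is a boundary modulo $U_-$.
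\end{proof}

Applying this to $J$ on both sides shows that $J_-$ and $J_+$ are two-sided DG ideals and that $A/J_- \to A/J_+$ is a quasi-isomorphism. So if $P$ is a semi-free resolution of $M$, then
\begin{equation} \label{reduction}
M \otimes_A^{\mathbb{L}} A/J_- \simeq P \otimes_A A/J_+ = P/PJ_+.
\end{equation}

\section{A Nakayama Lemma up to Homotopy}

The ordinary Nakayama Lemma says that $F + PJ = P$ forces $F = P$. We prove a version in which the first equality only holds up to quasi-isomorphism.

\begin{prop} \label{homotopy}
Let $P$ be semi-free and let $F \subseteq P$ be a graded submodule. Suppose $F + PJ_+$ is a DG submodule and $P/(F + PJ_+)$ is acyclic. Then there is a morphism of DG modules $u \colon P \to P$, homotopic to the identity, such that
\[
u^n(P) \subseteq F + u(F) + \dots + u^{n-1}(F).
\]
\end{prop}

\begin{proof}
Put $U := F + PJ$. Then $U_+ = F + PJ_+$. Indeed the right hand side is a DG submodule containing $U$, and it lies in $U_+$ since $x\,dj = \pm(d(xj) - (dx)j)$ for homogeneous $x \in P$ and $j \in J$. Hence $P/U_+$ is acyclic, and by Lemma \ref{plusminus} the inclusion $U_- \hookrightarrow P$ is a quasi-isomorphism. As $P$ is semi-free, the map
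\[
H^0 \Hom_A(P,U_-) \longrightarrow H^0 \Hom_A(P,P)
\]
is bijective. So the identity is homotopic to a morphism $u$ with $u(P) \subseteq U_- \subseteq F + PJ$. Now $u(PJ^r) = u(P)J^r \subseteq F + PJ^{r+1}$, and induction on $r$ gives
\[
u^r(P) \subseteq F + u(F) + \dots + u^{r-1}(F) + PJ^r.
\]
Take $r = n$.
\end{proof}

\begin{theorem}[Derived Nakayama Lemma] \label{nakayama}
If $M \in \mathcal{D}(A)$ satisfies $M \otimes_A^{\mathbb{L}} A/J_- \simeq 0$, then $M \simeq 0$.
\end{theorem}

\begin{proof}
Let $P$ be a semi-free resolution of $M$. By (\ref{reduction}), Proposition \ref{homotopy} applies with $F = 0$. The identity of $P$ is therefore homotopic to $u^n = 0$.
\end{proof}

\section{Reflecting Perfection} \label{secperf}

To prove Theorem \ref{main} we need to find a finite dimensional $F$. It is supplied by the following lemma.

\begin{lemma} \label{split}
A DG module $N$ with $NJ = 0$ is the direct sum of an acyclic DG module and a family of finite dimensional DG modules.
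\end{lemma}

\begin{proof}
The condition $C_- = 0$ on graded submodules $C \subseteq N$ is preserved by unions of chains. By Zorn's Lemma we can choose $C$ maximal with this property. Then $C_+$ is acyclic by Lemma \ref{plusminus}. Since $NJ = 0$, there is a decomposition of graded modules
\[
N = C_+ \oplus \bigoplus_i T_i
\]
with each $T_i$ simple. The DG submodule $L_i := (C \oplus T_i)_-$ is non-zero by the maximality of $C$. If $c \in C \cap L_i$, then $dc \in C_+ \cap (C \oplus T_i) = C$ and so $c \in C_- = 0$. The projection $L_i \to T_i$ is thus injective, and it is bijective because $T_i$ is simple. Hence each $L_i$ is finite dimensional and $\bigoplus_i L_i \to N/C_+$ is an isomorphism. This says that $N = C_+ \oplus \bigoplus_i L_i$ as a DG module.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The modules $M$ for which $H^\ast(M \otimes_A^{\mathbb{L}} A/J_-)$ is finite dimensional form a thick subcategory containing $A$. So every perfect module has this property.

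Conversely suppose $M$ has it, and let $P$ be a semi-free resolution of $M$. The DG module $N := P/PJ_+$ is killed by $J$ and has finite dimensional cohomology by (\ref{reduction}). So only finitely many of the summands in Lemma \ref{split} fail to be acyclic. Their sum is a finite dimensional DG submodule $L \subseteq N$ with $N/L$ acyclic. Let $F \subseteq P$ be the graded submodule generated by homogeneous lifts of a homogeneous $k$-basis of $L$. Then $F$ is finite dimensional and $F + PJ_+$ is the preimage of $L$ in $P$. By Proposition \ref{homotopy}, the identity of $P$ is homotopic to a morphism $u^n$ with finite dimensional image. By Remark \ref{finite} this image lies in a perfect DG submodule $P' \subseteq P$. The composite
\[
P \xrightarrow{\ u^n\ } P' \hookrightarrow P
\]
is the identity in $\mathcal{D}(A)$. Therefore $M \simeq P$ is a summand of $P'$ in $\mathcal{D}(A)$, and $M$ is perfect.
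\end{proof}

\begin{remark}
The field is not essential. Let $A$ be any DG ring with a nilpotent two-sided graded ideal $J$ such that all graded $A/J$-modules are semisimple. If $H^\ast(M \otimes_A^{\mathbb{L}} A/J_+)$ is finitely generated over $H^\ast(A/J_+)$, then $M$ is perfect. The proof is the same, except that the $L_i$, $L$ and $F$ are now finitely generated graded modules. The image of $u^n$ lies in the finitely generated module $F + \dots + u^{n-1}(F)$, which is enough to apply Remark \ref{finite}.
\end{remark}

\section{The Contradual Version}

Lemma \ref{split} also gives the form of the theorem which is used for Koszul duality in Section 6 of \cite{Goo23}.

\begin{theorem} \label{contra}
A module $M \in \mathcal{D}(A)$ is perfect if and only if the total cohomology of $\RHom_A(M,A/J_-)$ is finite dimensional.
\end{theorem}

\begin{proof}
The modules satisfying the second condition form a thick subcategory containing $A$, which gives one implication. For the other, let $P$ be a semi-free resolution of $M$ and put $S := A/J_+$. Then $N := P/PJ_+$ is semi-free over $S$ and
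\[
\RHom_A(M,A/J_-) \simeq \Hom_A(P,S) = \Hom_S(N,S).
\]
Write $N = C_+ \oplus \bigoplus_i L_i$ as in Lemma \ref{split}. By assumption $\Hom_S(L_i,S)$ is acyclic for all but finitely many $i$. Fix such an $i$. By Remark \ref{finite} applied to $S$, the module $L_i$ lies in a finitely generated semi-free DG submodule $N' \subseteq N$. Since $N'$ is built from shifts of $S$ by finitely many extensions which split as graded modules, $\Hom_S(L_i,N')$ is acyclic. So the inclusion $L_i \hookrightarrow N'$ is null-homotopic. Composing with $N' \hookrightarrow N \twoheadrightarrow L_i$ shows that $L_i$ is contractible.

Thus only finitely many $L_i$ contribute to $H^\ast(N)$, which is therefore finite dimensional. We conclude by (\ref{reduction}) and Theorem \ref{main}.
\end{proof}

\end{document}
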